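\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\NT}{\mathbf{NT}}

\begin{document}

\title{The spectral Erd\H{o}s--Faudree--Rousseau problem\\ for all orders and in the full range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge is triangular if it lies in a triangle. Li, Feng and Peng proved that for $n\ge 5432$, every $n$-vertex graph $G\ne T_{n,2}$ with spectral radius $\lambda(G)\ge\lambda(T_{n,2})$ has at least $2\lfloor n/2\rfloor-1$ triangular edges. We strengthen this theorem in two ways. Firstly, we prove it for every $n$. Secondly, for every $\lambda$ above the threshold, we determine the minimum number of triangular edges forced by $\lambda(G)\ge\lambda$, up to an additive error of $5n$ and also up to a factor $1+o(1)$. For $\lambda=(\frac12+\varepsilon)n$ the leading term is $(\frac12\sqrt\varepsilon+O(\varepsilon))n^2$, and a clique becomes asymptotically optimal precisely from $\lambda=0.6806\ldots n$ onwards. Finally, we show that the spectral Gruslys--Letzter conjecture of Li, Feng and Peng is false for every odd $n\ge5$, but true up to an error of $3n$.
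\end{abstract}

{\bf Key words:} Spectral radius; triangular edges; supersaturation; symmetrization.

{\bf 2010 Mathematics Subject Classification.} 05C35; 05C50.

\section{Introduction}

Let $T_{n,2}$ be the balanced complete bipartite graph of order $n$. By Mantel's theorem, any $n$-vertex graph with more edges than $T_{n,2}$ has a triangle. Supersaturation problems ask how much more is forced beyond this threshold. Here we measure this by the number $\tau(G)$ of {\it triangular edges}, that is, edges lying in a triangle. The set of the remaining edges is denoted by $\NT(G)$.

\subsection{Triangular edges in graphs of given size}

Erd\H{o}s, Faudree and Rousseau \cite{EFR} proved that $e(G)>e(T_{n,2})$ implies $\tau(G)\ge2\lfloor n/2\rfloor+1$. For larger sizes the relevant graphs are the following. Take a clique $X$ and independent sets $Y,Z$ of sizes $a,b,c$, and join $Y$ completely to $X\cup Z$. The resulting graph $G(a,b,c)$ has at most $\binom a2+ab$ triangular edges and at least $bc$ non-triangular ones. F\"uredi and Maleki \cite{FM} showed that these graphs minimize the number of triangular edges, for any given order and size, up to an error of $3n/2$. For large $n$ the error was later removed.

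\begin{theorem}[Gruslys--Letzter \cite{GL}]\label{thm-GL}
If $n$ is large, then every $n$-vertex graph $G$ admits an $n$-vertex graph $H=G(a,b,c)$ with $e(H)\ge e(G)$ and $|\NT(H)|\ge|\NT(G)|$.
\end{theorem}

\subsection{Spectral supersaturation problems}

Let $\lambda(G)$ be the largest adjacency eigenvalue of $G$, so that $\lambda(T_{n,2})^2=\lfloor n^2/4\rfloor$. Since $\lambda(G)\ge2e(G)/n$, a spectral hypothesis is weaker than the corresponding hypothesis on the size. Two sharp results at the threshold are the following.

\begin{theorem}[Ning--Zhai \cite{NZ}]\label{thm-NZ}
An $n$-vertex graph $G\ne T_{n,2}$ with $\lambda(G)\ge\lambda(T_{n,2})$ contains at least $\lfloor n/2\rfloor-1$ triangles.
\end{theorem}

\begin{theorem}[Li--Feng--Peng \cite{LFP}]\label{thm-LFP}
For $n\ge5432$, an $n$-vertex graph $G\ne T_{n,2}$ with $\lambda(G)\ge\lambda(T_{n,2})$ satisfies $\tau(G)\ge2\lfloor n/2\rfloor-1$.
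\end{theorem}

Above the threshold, Li, Feng and Peng \cite[Proposition 3.5]{LFP} showed that $\lambda(G)\ge(\frac12+\varepsilon)n$ forces $\tau(G)\ge32^{-1/3}\varepsilon^{2/3}n^2$. They also proposed a spectral form of Theorem \ref{thm-GL}.

\begin{conjecture}[{\cite[Conjecture 7.3]{LFP}}]\label{conj-LFP}
Every $n$-vertex graph $G$ admits an $n$-vertex graph $H=G(a,b,c)$ with $\lambda(H)\ge\lambda(G)$ and $|\NT(H)|\ge|\NT(G)|$.
\end{conjecture}

Several neighboring questions have since been answered. Zhao, You, Zeng and Zhang \cite{ZYZZ} proved that $\lambda(G)>\sqrt{e(G)}$ implies $\tau(G)\ge\lambda(G)$. Li, Liu and Ning \cite{LLN} found sharp spectral bounds on the booksize, and Chen and Li \cite{CL} counted cliques and odd cycles just above the spectral Tur\'an threshold. To our knowledge, Theorem \ref{thm-LFP} has not been improved and Conjecture \ref{conj-LFP} has remained open.

\section{Main results}

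\subsection{The minimum number of triangular edges}

For reals $a,b,c\ge0$, let $\Lambda(a,b,c)$ be the largest eigenvalue of
\begin{equation}\label{eq-matrix}
\begin{pmatrix}a&b&0\\ a&0&c\\ 0&b&0\end{pmatrix},
\end{equation}
that is, the largest root of $(x-a)(x^2-bc)=abx$. For $n/2<\lambda\le n$, define
\[
f(n,\lambda)=\min\Bigl\{\frac{a^2}2+ab:\ a,b,c\ge0,\ a+b+c=n,\ \Lambda(a,b,c)\ge\lambda\Bigr\}.
\]
Our first result covers the full range of the spectral radius, with the same order of error as the theorem of F\"uredi and Maleki.

\begin{theorem}\label{thm-range}
Let $n/2<\lambda\le n-1$. Every $n$-vertex graph $G$ with $\lambda(G)\ge\lambda$ satisfies
\[ \tau(G)\ge f(n,\lambda). \]
Conversely, some $n$-vertex graph $H=G(a,b,c)$ has $\lambda(H)\ge\lambda$ and $\tau(H)\le f(n,\lambda)+5n$.
\end{theorem}

The next statement describes $f$ at both ends. Part (a) replaces the exponent $2/3$ of \cite{LFP} by the correct exponent $1/2$, with the optimal constant. Part (b) exhibits a phase transition.

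\begin{corollary}\label{cor-shape}
{\rm(a)} As $\varepsilon\to0$, we have $f(n,(\frac12+\varepsilon)n)=(\frac12\sqrt\varepsilon+O(\varepsilon))n^2$.

{\rm(b)} We have $f(n,\lambda)\le\lambda^2/2$, with equality if and only if $\lambda\ge\gamma n$, where
\[
\frac1\gamma=\min_{0<a\le1}\Bigl(1+\frac a2+\frac1{2a}-\frac1{1+a}\Bigr),\qquad \gamma=0.6806\ldots.
\]
\end{corollary}

At the threshold itself, we remove the restriction on $n$ from Theorem \ref{thm-LFP}.

\begin{theorem}\label{thm-all}
For every $n$, an $n$-vertex graph $G\ne T_{n,2}$ with $\lambda(G)\ge\lambda(T_{n,2})$ satisfies
\[ \tau(G)\ge2\lfloor n/2\rfloor-1. \]
\end{theorem}

The graphs in \cite[Lemmas 3.1 and 3.3]{LFP} attain this bound for every $n\ge4$. Close to the threshold, the error $5n$ in Theorem \ref{thm-range} is as large as the main term. The following theorem handles this window too.

\begin{theorem}\label{thm-uniform}
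Every $n$-vertex graph $G$ with $\lambda(G)>\lambda(T_{n,2})$ admits an $n$-vertex graph $H=G(a,b,c)$ with
\[ \lambda(H)\ge\lambda(G)\quad\text{and}\quad\tau(H)\le(1+o(1))\tau(G), \]
where $o(1)\to0$ as $n\to\infty$, uniformly in $G$. If $\tau(G)\le Cn$, we can take $\tau(H)\le\tau(G)+O_C(1)$.
\end{theorem}

Since the number of edges is not prescribed, maximizing $|\NT(G)|$ is a different problem from minimizing $\tau(G)$. Our method applies to it as well.

\begin{theorem}\label{thm-NT}
{\rm(a)} Conjecture \ref{conj-LFP} is false for every odd $n\ge5$.

{\rm(b)} Every $n$-vertex graph $G$ admits an $n$-vertex graph $H=G(a,b,c)$ with $\lambda(H)\ge\lambda(G)$ and $|\NT(H)|\ge|\NT(G)|-3n$.
\end{theorem}

\subsection{Our approach}

\noindent{\bf Approach.}
Following Motzkin and Straus \cite{MS} and F\"uredi and Maleki \cite{FM}, we pass to vertex-weighted graphs. The idea of shifting weight inside an independent triple while preserving two linear quantities comes from \cite{FM}. The spectral radius is not a quadratic function of the weights, so we vary the weights and the eigenvector together. We show that the Hessian of the resulting problem is not positive semidefinite on any three-dimensional subspace. This excludes two disjoint non-triangular edges, and first-order conditions then determine the structure.

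Theorem \ref{thm-all} is proved separately. We start from the standard count of walks of length two from a largest Perron entry, as used in \cite{NZ,ZYZZ}, and charge triangular edges to the non-neighbors of that vertex. Theorem \ref{thm-uniform} combines Theorem \ref{thm-range} with the supersaturation-stability method of \cite{LFP}.

\medskip\noindent{\bf Organization.}
Section \ref{sec-pre} contains the computations and Section \ref{sec-sym} the symmetrization. Theorems \ref{thm-range}, \ref{thm-uniform} and \ref{thm-NT} are proved in Section \ref{sec-range}, and Theorem \ref{thm-all} in Section \ref{sec-all}.

\medskip\noindent{\bf Notation.}
We write $N_S(v)=N(v)\cap S$ and $d_S(v)=|N_S(v)|$. For a vector $x$ indexed by vertices, $x(S)=\sum_{v\in S}x_v$. The number of triangles of $G$ is $t(G)$.

\section{Preliminaries}\label{sec-pre}

\subsection{Computations for the graphs $G(a,b,c)$}

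\begin{lemma}\label{lem-crit}
Let $a+b+c=n$. If $\lambda>a$, then
\begin{equation}\label{eq-real}
\Lambda(a,b,c)\ge\lambda\iff b(n-b)+\frac{a^2b}{\lambda-a}\ge\lambda^2.
\end{equation}
If $a,b,c$ are integers and $\lambda>a-1\ge0$, then
\begin{equation}\label{eq-int}
\lambda(G(a,b,c))\ge\lambda\iff b(n-b)+\frac{a(a-1)b}{\lambda-a+1}\ge\lambda^2.
\end{equation}
\end{lemma}

\begin{proof}
The eigenvalues of \eqref{eq-matrix} exceeding $a$ are the zeros of $x-\frac{bc}x-\frac{ab}{x-a}$, which is increasing for $x>a$. So $\Lambda\ge\lambda$ exactly when this function is non-positive at $\lambda$, and this rearranges to \eqref{eq-real}. The quotient matrix of $G(a,b,c)$ is \eqref{eq-matrix} with top left entry $a-1$, and the same argument gives \eqref{eq-int}.
\end{proof}

\begin{lemma}\label{lem-round}
Let $a,b\ge0$ and $c\ge3$ be reals whose sum is an integer $n$, and suppose that $\Lambda(a,b,c)\ge\lambda>n/2$. Put $a'=\lceil a\rceil+1$. For some $b'\in\{\lfloor b\rfloor,\lceil b\rceil\}$ and $c'=n-a'-b'\ge c-3$, we have $\lambda(G(a',b',c'))\ge\lambda$.
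\end{lemma}

\begin{proof}
If $\lceil a\rceil\ge\lambda$, the clique $K_{a'}$ suffices. Otherwise, put
\[ q=n+\frac{a^2}{\lambda-a},\qquad q'=n+\frac{a'(a'-1)}{\lambda-a'+1}. \]
By \eqref{eq-real}, $b(q-b)\ge\lambda^2>n^2/4$. Hence $a>0$, and so $q'\ge q+1/(\lambda-a)$. Also $bq\ge\lambda^2$ and $q(\lambda-a)\le2\lambda(\lambda-a)+a^2\le2\lambda^2$, which give $b/(\lambda-a)\ge1/2$. Thus $b(q'-b)\ge\lambda^2+1/2$.

Round $b$ randomly to $b'$ with mean $b$. The variance is at most $1/4$, so some outcome has $b'(q'-b')\ge\lambda^2$. Now apply \eqref{eq-int}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor-shape}}]
The function $f$ is homogeneous of degree two, so we rescale to $\lambda=1$ and $1\le n<2$.

(a) Let $\sigma^2=1-n^2/4=4\varepsilon+O(\varepsilon^2)$. For $a<1$, condition \eqref{eq-real} reads
\[ \frac{a^2b}{1-a}\ge\sigma^2+\Bigl(b-\frac n2\Bigr)^2. \]
The choice $b=n/2$, $a=\sigma\sqrt{2/n}$ gives $f\le\sigma+O(\sigma^2)$. Hence a minimizer has $a\to0$. The condition then yields $\sigma=O(a)$ and $b=1+O(a)$, and in turn $\sigma\le a+O(a^2)$ and $f=a+O(a^2)$. So $f=\sigma+O(\sigma^2)$, and scaling back gives (a).

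(b) The triple $(1,0,n-1)$ shows that $f\le1/2$. Put
\[ b_0(a)=\frac{1-a^2}{2a},\qquad\phi(a,b)=b+\frac1b-\frac{a^2}{1-a}. \]
By \eqref{eq-real}, we have $f<1/2$ if and only if $\phi(a,b)\le n$ and $a+b\le n$ for some $0<a<1$ and $0<b<b_0(a)$. A calculation gives
\[ \phi(a,b_0(a))=\psi(a):=1+\frac a2+\frac1{2a}-\frac1{1+a}. \]
Let $b<b_0(a)$. If $b_0(a)\le1$, then $\phi(a,b)>\psi(a)$. If $b_0(a)>1$, then $a<\sqrt2-1$ and $\phi(a,b)\ge2-\frac{a^2}{1-a}>\frac32=\psi(1)$. So $f<1/2$ implies $n>1/\gamma$.

Conversely, $\psi$ is convex on $(0,1]$ and is minimized at the root $a_*=0.7835\ldots$ of $(1-a)(1+a)^3=2a^2$. Moreover, $a_*+b_0(a_*)<\psi(a_*)$. If $n>\psi(a_*)$, then $a=a_*$ and $b$ slightly below $b_0(a_*)$ give $f<1/2$.
\end{proof}

\subsection{Counting triangles}

The following known facts are needed only for Theorem \ref{thm-uniform}. They are, in order, the Kruskal--Katona bound, an inequality of Bollob\'as and Nikiforov \cite{BN}, and a result of Balogh et al.\ \cite{BBCLMS} in the form of \cite[Corollary 4.6]{LFP}.

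\begin{lemma}\label{lem-known}
Let $G$ have $n$ vertices and $m\ge1$ edges. Then $t(G)\le\frac{\sqrt2}3\tau(G)^{3/2}$ and $m\ge\lambda(G)^2-3t(G)/\lambda(G)$. Moreover, $G$ becomes bipartite after deleting at most $6t(G)/n+n^2/4-m$ edges.
\end{lemma}

\section{The spectral symmetrization method}\label{sec-sym}

\subsection{Templates}

A {\it template} $P$ consists of a finite set $V$, weights $w_v\ge0$, and two symmetric matrices $R,B$ indexed by $V$. The {\it red} matrix $R$ is the adjacency matrix of a simple graph. The {\it blue} matrix $B$ has entries in $[0,1]$, and its diagonal may be non-zero. With $M=R+B$, we require that
\begin{equation}\label{eq-red}
R_{uv}=1\quad\Longrightarrow\quad B_{uv}=0\ \text{ and }\ M_{uy}M_{vy}=0\ \text{ for all }y\in V.
\end{equation}
Edges, loops, neighbors and connectedness refer to the support of $M$. Thus a red edge is in no triangle, and its ends have no loops. Vertices of weight zero are always discarded. With $W=\mathrm{diag}(w)$, put
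\[ |P|=\sum_vw_v,\quad\tau(P)=\tfrac12w^{\top}Bw,\quad\rho(P)=\tfrac12w^{\top}Rw,\quad\lambda(P)=\lambda_{\max}(W^{1/2}MW^{1/2}). \]
If $P$ is connected, it has a positive {\it Perron vector} $x$, with $\lambda(P)x_u=\sum_vM_{uv}w_vx_v$.

A graph is a template with unit weights, in which the triangular edges are blue and the others are red. Let $P(a,b,c)$ be the path with weights $a,b,c$ whose first edge is blue, whose second edge is red, and whose first vertex has a blue loop, all with value $1$. It has $\tau=a^2/2+ab$, $\rho=bc$ and $\lambda=\Lambda(a,b,c)$.

\begin{lemma}\label{lem-basic}
Let $P$ be connected with $\lambda(P)>|P|/2$. Then $P$ has a loop or a triangle. If $P$ has a red edge, then neither $x$ nor $Rw$ is a constant vector.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(P)$. Let $x_z$ be a largest entry and let $S$ be the set of neighbors of $z$. If there is no loop or triangle, then $M$ vanishes on $S\times S$. So $\lambda^2x_z\le w(S)(|P|-w(S))x_z$, a contradiction.

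Put $X=\sum_yw_yx_y$. By \eqref{eq-red}, each red edge $uv$ satisfies $\lambda(x_u+x_v)\le X$. If $x$ is constant, this gives $2\lambda\le|P|$. If all entries of $Rw$ equal $r>0$, then summing with coefficients $R_{uv}w_uw_v$ gives $2r\lambda X\le r|P|X$. Both conclusions are impossible.
\end{proof}

\subsection{Two optimization problems}

Fix an $n$-vertex graph $G$ with $\lambda(G)>n/2$. Among templates with at most $n+4$ vertices and $|P|\le n$, we maximize $\lambda(P)$ under one further constraint.

\medskip
{\bf Problem I.} Here we assume $\tau(G)<\lambda(G)^2/2$, and the constraint is $\tau(P)\le\tau(G)$.

{\bf Problem II.} Here we assume $\NT(G)\ne\varnothing$, and the constraint is $\rho(P)\ge|\NT(G)|$.

\medskip
The maximum exists by compactness, and it is at least $\lambda(G)$. Call a template {\it reduced} if it is optimal and has the fewest vertices subject to this.

A reduced template is connected. In Problem I we could otherwise pass to a component. In Problem II we could join another component to one of largest spectral radius by a blue edge.

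Rescale all weights, and the constraints, so that the maximum is $1$. An optimal $P$ then has $|P|<2$, and in Problem I it has $\tau(P)<1/2$. It also has a red edge. This is clear in Problem II, and in Problem I we would otherwise get $1\le\sum_{u,v}M_{uv}^2w_uw_v\le2\tau(P)$.

Put $K=B$ in Problem I and $K=-R$ in Problem II, and let $k=Kw$. In both cases the constraint is an upper bound on $\frac12w^{\top}Kw$. The function
\[ F(w,x)=\sum_{u,v}M_{uv}w_uw_vx_ux_v-\sum_vw_vx_v^2 \]
is non-positive for every feasible template and every real vector $x$. It vanishes at an optimal template with its Perron vector, which is therefore a maximum point of $F$. Call an entry of $B$ {\it free} if making it positive is consistent with \eqref{eq-red}.

\begin{lemma}\label{lem-first}
Let $P$ be connected and optimal, with Perron vector $x$. Then $k$ is not constant, and there are $\mu>0$ and $\nu\ge0$ such that
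\begin{equation}\label{eq-KKT}
x_v^2=\nu+\mu k_v\qquad\text{for all }v\in V.
\end{equation}
In Problem I, $B_{uv}>0$ implies $2x_ux_v\ge\mu$, and every free entry with $2x_ux_v>\mu$ equals $1$. In Problem II, every free entry equals $1$.
\end{lemma}

\begin{proof}
The eigenvalue equation gives $\partial F/\partial w_v=x_v^2$. By the Fritz John multiplier rule, $\mu_0x_v^2=\nu+\mu k_v$ for some $\mu_0,\mu,\nu\ge0$, not all zero. If $\mu_0=0$, then $k$ is a non-positive constant. This means that $B=0$ in Problem I, or that $Rw$ is constant in Problem II, contrary to Lemma \ref{lem-basic}. So we may take $\mu_0=1$. Since $x$ is not constant, $\mu>0$ and $k$ is not constant.

The two constraints thus have linearly independent gradients in $w$. By the implicit function theorem, a small change in a free entry $B_{uv}$ can be compensated by a change in $w$ that keeps both constrained quantities fixed. Along such a variation, $F$ differs by a constant from
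\[ \mathcal L=F-\tfrac\mu2w^{\top}Kw-\nu\sum_vw_v, \]
whose gradient in $(w,x)$ vanishes at $P$. In Problem I, $\partial\mathcal L/\partial B_{uv}$ is a positive multiple of $2x_ux_v-\mu$. In Problem II it is positive. The remaining assertions follow.
\end{proof}

\subsection{The red edges form a star}

In this subsection $P$ is reduced. Define a symmetric matrix $Q$ by
\[ Q_{uv}=M_{uv}-\frac{\mu K_{uv}}{2x_ux_v}. \]
In Problem I, $Q$ equals $1$ on red edges and lies in $[0,1]$ on blue ones. In Problem II, it equals $1+\mu/(2x_ux_v)$ on red edges and $1$ on blue ones. In both cases $Q$ has non-negative entries and vanishes wherever $M$ does.

\begin{lemma}\label{lem-second}
The form $Q$ is not positive semidefinite on any three-dimensional subspace.
\end{lemma}

\begin{proof}
Such a subspace would contain a vector $g=(s_vx_v)_v\ne0$ with $\sum_vs_v=\sum_vk_vs_v=0$ and $g^{\top}Qg\ge0$. The vector $s$ is tangent to a smooth curve of weights on which both constrained quantities are fixed. Move $w$ along this curve, and move $x$ in an arbitrary direction $\eta$. As $\nabla\mathcal L=0$, the second-order term of $F$ equals the quadratic term in the expansion of $\mathcal L$ in the direction $(s,\eta)$. By maximality,
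\[ g^{\top}Qg+2\sum_uw_u\eta_u(Mg)_u+F(w,\eta)\le0. \]
Taking $\eta=0$ gives $g^{\top}Qg=0$. Since $F(w,\eta)$ is quadratic in $\eta$, taking $\eta$ small gives $Mg=0$. Hence $\frac\mu2s^{\top}Ks=g^{\top}Mg-g^{\top}Qg=0$.

So on the whole line $w+\epsilon s$, both constrained quantities are fixed and $x$ remains an eigenvector for the eigenvalue $1$. Increasing $\epsilon$ until a weight vanishes produces an optimal template with fewer vertices, a contradiction.
\end{proof}

We record two consequences.
\begin{itemize}
\item[(T1)] Among any three distinct vertices there are two distinct ones $y,y'$ with $Q_{yy'}>0$.
\item[(T2)] A vertex with two red neighbors has no further neighbor. Indeed, by \eqref{eq-red}, its three neighbors would violate (T1).
\end{itemize}

\begin{lemma}\label{lem-star}
A reduced template has no two disjoint red edges.
\end{lemma}

\begin{proof}
Suppose that $uv$ and $u'v'$ are disjoint red edges. Each vertex is adjacent to at most one end of each. So these four vertices span no loop or triangle, and by Lemma \ref{lem-basic} there is a fifth vertex $z$. Choose the labels so that $M_{zu}=M_{zu'}=0$. By (T1), $Q_{uu'}>0$, and hence $M_{uv'}=M_{u'v}=0$. Applying (T1) to $\{z,v,u'\}$ and $\{z,u,v'\}$ shows that $z$ is adjacent to $v$ and $v'$. We claim that
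\[ D:=Q_{uv}Q_{u'v'}-Q_{uu'}Q_{vv'}\ge0. \]

This is clear in Problem I. In Problem II we may assume that $vv'$ is an edge. Then $v$ and $v'$ have at least three neighbors each, so by (T2) each lies on only one red edge. In particular $Q_{vv'}=1$, and the claim holds if $uu'$ is blue. If $uu'$ is red, then $k_u=-w_v-w_{u'}$ and $k_{v'}=-w_{u'}$. By \eqref{eq-KKT} and $x_u\ge w_vx_v$, we get $x_{v'}^2-x_u^2=\mu w_v\le\mu x_u/x_v$. Therefore
\[ Q_{uv}\ge1+\frac{x_{v'}^2-x_u^2}{2x_u^2}\ge\frac{x_{v'}}{x_u}, \]
and so
\[ Q_{uv}Q_{u'v'}=Q_{uv}+\frac{\mu Q_{uv}}{2x_{u'}x_{v'}}\ge1+\frac{\mu}{2x_ux_{u'}}=Q_{uu'}. \]
This proves the claim.

Let $\mathbf e_y$ denote the unit vector at $y$. Put $g_1=\mathbf e_u$ and $g_2=Q_{uv}\mathbf e_{u'}-Q_{uu'}\mathbf e_v$. The form $Q$ vanishes identically on their span. Since
\[ \mathbf e_z^{\top}Qg_2=-Q_{uu'}Q_{zv}\le0\le D=\mathbf e_{v'}^{\top}Qg_2, \]
some non-zero non-negative combination $g_3$ of $\mathbf e_z$ and $\mathbf e_{v'}$ satisfies $g_3^{\top}Qg_2=0$. Also $g_3^{\top}Qg_1=0$ and $g_3^{\top}Qg_3\ge0$. So $Q$ is positive semidefinite on the span of $g_1,g_2,g_3$, contrary to Lemma \ref{lem-second}.
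\end{proof}

The red graph is triangle-free, so its edges form a star. Let $u$ be its center, $L$ its set of leaves, and $A$ the set of all other vertices. The set $L$ is independent, and $A\ne\varnothing$ by Lemma \ref{lem-basic}. By (T2), either $|L|=1$, or $|L|=2$ and $u$ has no blue edge.

\section{Proofs of Theorems \ref{thm-range}, \ref{thm-uniform} and \ref{thm-NT}}\label{sec-range}

\subsection{Proof of Theorem \ref{thm-range}}

We work in Problem I. Lemmas \ref{lem-clique} and \ref{lem-full} apply to every connected optimal template whose red edges form a star, whether reduced or not. We normalize $\max_vx_v=1$ and put $a=w(A)$ and $\alpha=\sum_{y\in A}w_yx_y$.

\begin{lemma}\label{lem-clique}
We have $x_y\ge\mu$ for all $y\in A$. Moreover, $B=1$ on $A\times A$, and $a<1$.
\end{lemma}

\begin{proof}
A vertex $y\in A$ has only blue edges, so $x_y\le k_y$. By \eqref{eq-KKT}, $x_y^2\ge\nu+\mu x_y$, and thus $x_y\ge\mu$. At a largest entry, \eqref{eq-KKT} gives $1\le\nu+\mu|P|<\nu+2\mu$. Hence
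\[ x_y^2>1-\mu(2-x_y)\ge1-x_y(2-x_y)=(1-x_y)^2, \]
so $x_y>1/2$. Thus $2x_yx_{y'}>\mu$ for all $y,y'\in A$. These entries of $B$ are free, so they equal $1$. Finally, $a^2/2\le\tau(P)<1/2$.
\end{proof}

\begin{lemma}\label{lem-side}
Some connected optimal template has a red star whose center has no blue edge.
\end{lemma}

\begin{proof}
Take a reduced template. We may assume that $L=\{v\}$. Put $b=w_v$, $c=w_u$, $\beta=bx_v$, $\xi=cx_u$, and
\[ a_1=\sum_{y\in A}w_yB_{yv},\qquad a_2=\sum_{y\in A}w_yB_{yu},\qquad a'=a_1+a_2\in(0,a]. \]
For $y\in A$ we have $x_y=\alpha+B_{yv}\beta+B_{yu}\xi$. Summing with weights gives $(1-a)\alpha=a_1\beta+a_2\xi$. Since $B_{yu}B_{yv}=0$, we also get
\[ x_v\le\xi+a_1(\alpha+\beta),\qquad x_u\le\beta+a_2(\alpha+\xi). \]
Multiply these by $\beta$ and $\xi$, respectively, and add. With $\theta=1+a'/(1-a)$, the Cauchy--Schwarz inequality yields
\[ \frac{\beta^2}b+\frac{\xi^2}c\le2\beta\xi+a_1\beta^2+a_2\xi^2+\frac{(a_1\beta+a_2\xi)^2}{1-a}\le2\beta\xi+\theta(a_1\beta^2+a_2\xi^2). \]
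We deduce that
\begin{equation}\label{eq-merge}
bc+\theta(a_1b+a_2c)\ge1.
\end{equation}
Indeed, this is trivial if $\theta(a_1b+a_2c)\ge1$. Otherwise $\frac1b-\theta a_1$ and $\frac1c-\theta a_2$ are positive, and their product is at most $1$ by the AM--GM inequality. Expanding the product gives \eqref{eq-merge}.

Let $b'=(a_1b+a_2c)/a'$ and $c'=b+c-b'$. Since $b'$ lies between $b$ and $c$, we have $b'c'\ge bc$. Form a template $P'$ on $y_0,y_1,v,u$ with weights $a-a',a',b',c'$. Its only red edge is $uv$, and $B=1$ on $\{y_0,y_1\}^2$ and on $y_1v$, with $B=0$ elsewhere. Then $|P'|=|P|$ and $\tau(P')=a^2/2+a'b'=\tau(P)$.

The vector with entries $\frac{a'b'}{1-a},\ \theta b',\ 1,\ b'$ satisfies the equations for the eigenvalue $1$ at $y_0$, $y_1$ and $u$. At $v$, the weighted sum over the neighbors is $\theta a'b'+b'c'\ge1$, by \eqref{eq-merge}. Hence $\lambda(P')\ge1$, and $P'$ is as required.
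\end{proof}

\begin{lemma}\label{lem-full}
If the center $u$ has no blue edge, then $B=1$ on $A\times L$.
\end{lemma}

\begin{proof}
All entries in $A\times L$ are free. Let $p=x_u=\sum_{v\in L}w_vx_v$. Since $k_u=0$, equation \eqref{eq-KKT} shows that $p$ is the smallest entry of $x$. Since $k_v\le a\le k_y$ for $v\in L$ and $y\in A$, the largest entry is attained in $A$. Therefore $1\le\alpha+p$.

Let $v_1$ be a leaf with the largest entry. Summing the eigenvalue equations over $A$ and using $\tau(P)<1/2$, we obtain
\[ (1-a)\alpha=\sum_{y\in A,\,v\in L}B_{yv}w_yw_vx_v\le\Bigl(\tau(P)-\frac{a^2}2\Bigr)x_{v_1}<(1-a)x_{v_1}. \]
So $x_{v_1}>\alpha$, and consequently
\begin{equation}\label{eq-leaves}
x_{v_1}+x_v>\alpha+p\ge1\qquad\text{for all }v\in L.
\end{equation}
In particular $x_{v_1}>1/2$. Hence $2x_yx_{v_1}>\mu$ and $B_{yv_1}=1$ for every $y\in A$.

Now take any $v\in L$ and put $h_y=w_y(1-B_{yv})$. By Lemma \ref{lem-clique} and \eqref{eq-KKT},
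\[ x_{v_1}-x_v=\sum_{y\in A}h_yx_y\ge\mu\sum_{y\in A}h_y=x_{v_1}^2-x_v^2. \]
By \eqref{eq-leaves}, this forces $x_{v_1}=x_v$. So every $h_y$ is zero.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-range}}]
If $\tau(G)\ge\lambda(G)^2/2$, then $\tau(G)\ge f(n,\lambda)$ by Corollary \ref{cor-shape}(b). Otherwise, Lemmas \ref{lem-clique}--\ref{lem-full} give an optimal template that is a blow-up of some $P(a,b,c)$. Undo the rescaling, and increase $c$ until $a+b+c=n$. Then $\Lambda(a,b,c)\ge\lambda(G)\ge\lambda$ and $a^2/2+ab\le\tau(G)$. This proves the lower bound.

For the converse, let $(a,b,c)$ attain $f=f(n,\lambda)$. If $c\ge3$, the graph given by Lemma \ref{lem-round} has at most
\[ \tfrac12(a+2)(a+1)+(a+2)(b+1)\le f+3n \]
triangular edges. Suppose that $c<3$. The eigenvalues of \eqref{eq-matrix} are real and their squares sum to $a^2+2ab+2bc$, so $\lambda^2/2\le f+3n$. A clique of order $\lceil\lambda\rceil+1$, together with isolated vertices, then has at most $\lambda^2/2+3n/2\le f+5n$ edges.
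\end{proof}

\subsection{Proof of Theorem \ref{thm-uniform}}

\begin{proof}
Suppose first that $\tau(G)\le Cn$. The implied constants below depend on $C$. We may assume that $n$ is large, since otherwise $H=K_n$ works.

By Lemma \ref{lem-known}, there is a partition $V_1\cup V_2$ with $O(1+t(G)/n)$ edges inside the parts and at least $n^2/4-O(1+t(G)/n)$ edges between them. Moreover, $t(G)=O(n^{3/2})$. Let $A_i$ be the set of non-isolated vertices of $G[V_i]$, and put $a_i=|A_i|$ and $a=a_1+a_2$. Each vertex of $A_i$ sends $n/2-O(\sqrt n)$ triangular edges to $V_{3-i}\setminus A_{3-i}$. Hence $a=O(1)$, and so $t(G)=O(n)$. With this better bound on $t(G)$, the same estimates give
\[ |V_i|=n/2+O(1),\qquad\tau(G)\ge an/2-O(1). \]

Let $G'\supseteq G$ be obtained by completing the pair $(V_1,V_2)$ and the sets $A_1,A_2$. If some $a_i$ is zero, take $H=G'$. Otherwise, take $H=G(a,\lfloor n/2\rfloor,\lceil n/2\rceil-a)$. The eigenvalue equations for $\lambda'=\lambda(G')=n/2+O(1)$ give
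\[ \lambda'^2=\prod_{i=1}^2\Bigl(|V_i|+\frac{a_i(a_i-1)}{\lambda'-a_i+1}\Bigr)\le\Bigl\lfloor\frac{n^2}4\Bigr\rfloor+a_1(a_1-1)+a_2(a_2-1)+o(1). \]
The same formula gives $\lambda(H)^2=\lfloor n^2/4\rfloor+a(a-1)+o(1)$, which is larger. In both cases $\lambda(H)\ge\lambda(G)$ and $\tau(H)=an/2+O(1)\le\tau(G)+O(1)$.

Now fix $\eta>0$ and put $C=5/\eta+1$. If $\tau(G)\le Cn$, the error $O_C(1)$ is below $\eta\tau(G)$ for large $n$, because $a\ge2$. Suppose that $\tau(G)>Cn$. If $\lambda(G)>n/2$, Theorem \ref{thm-range} gives $\tau(H)\le\tau(G)+5n\le(1+\eta)\tau(G)$. If $\lambda(G)\le n/2$, take $H=G(2,\lfloor n/2\rfloor,\lceil n/2\rceil-2)$. It has more than $n^2/4$ edges, so $\lambda(H)>n/2$, while $\tau(H)\le n+1\le\tau(G)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-NT}}

\begin{proof}
(a) Let $n=2r+1\ge5$. Add an edge $uv$ to the larger part of $K_{r+1,r}$, and delete another edge at $u$. Call this graph $J_n$. By \cite[Lemma 3.3]{LFP}, $\lambda(J_n)>\lambda(T_{n,2})$. It has $r(r+1)$ edges, of which $2r-1$ are triangular, so $|\NT(J_n)|=r^2-r+1$.

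If $H=G(a,b,c)$ has $\lambda(H)\ge\lambda(J_n)$, then $H$ is not bipartite, so $a\ge2$. If $b=0$, then $\NT(H)=\varnothing$. If $b\ge1$, then $|\NT(H)|=bc\le r(r-1)$, because $b+c\le2r-1$. Thus $J_n$ is a counterexample.

(b) If $|\NT(G)|\le3n$, take $H=K_n$. So assume that $|\NT(G)|>3n$. If $\lambda(G)\le n/2$, take $H=G(2,\lfloor n/2\rfloor,\lceil n/2\rceil-2)$. Then $|\NT(H)|\ge\lfloor n^2/4\rfloor-n$, whereas $|\NT(G)|\le\lfloor n^2/4\rfloor$ by Mantel's theorem.

Otherwise, consider a reduced template for Problem II. By Lemma \ref{lem-first}, $B=1$ on $A\times A$. If $|L|=2$, then $u$ has no blue edge, so $B=1$ on $A\times L$ as well. If $L=\{v\}$, assume by symmetry that $w_vx_v\ge w_ux_u$. Since $B_{yv}+B_{yu}\le1$, resetting $B_{yv}=1$ and $B_{yu}=0$ for all $y\in A$ does not decrease $F$ and does not change $\rho$.

In both cases we obtain an optimal blow-up of some $P(a,b,c)$. After undoing the rescaling and increasing $c$, we have $a+b+c=n$, $\Lambda(a,b,c)\ge\lambda(G)$ and $bc\ge|\NT(G)|>3n$. In particular $b,c>3$. Lemma \ref{lem-round} gives $H$ with $|\NT(H)|\ge(b-1)(c-3)\ge bc-3n$.
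\end{proof}

\section{Proof of Theorem \ref{thm-all}}\label{sec-all}

Put $h=\lfloor n/2\rfloor$. The case $n\le3$ is trivial. For $4\le n\le7$ the result follows from Theorem \ref{thm-NZ}, since one triangle has three edges and two triangles cover at least five.

Let $n\ge8$, and suppose that there is a counterexample. Choose one, $G$, with the largest spectral radius $\lambda$. Then $G$ maximizes $\lambda$ among all $n$-vertex graphs with at most $2h-2$ triangular edges. It is connected, because joining two components by an edge creates no triangle. Let $x$ be its Perron vector with largest entry $1$, and let $z$ have the largest degree among the vertices with entry $1$. Put
\[ S=N(z),\quad C=V(G)\setminus(S\cup\{z\}),\quad s=|S|,\quad c=|C|. \]
Note that $x(S)=\lambda$.

\begin{lemma}\label{lem-local}
{\rm(a)} If $u$ lies in no triangle and $y\notin N(u)$, then $x_y\ge x_u$. If $y$ also lies in no triangle, then $N(y)=N(u)$.

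{\rm(b)} Every $u\in C$ has $d_S(u)\ge2$.

{\rm(c)} We have $s>\lambda$. In particular $s\ge h+1\ge5$.
\end{lemma}

\begin{proof}
Suppose that replacing the neighborhood of a vertex $y$ by a set $N'\ne N(y)$ creates no new triangle. We claim that $x(N')<x(N(y))$. Otherwise the Rayleigh quotient of $x$ does not decrease, so by maximality $x$ is also an eigenvector of the new graph for $\lambda$. This fails at any vertex of $N'\triangle N(y)$.

For (a), apply the claim with $N'=N(u)$, and then exchange the roles of $u$ and $y$. For (b), replace $N(u)$ by $N_C(u)\cup\{z\}$ to get $x(N_S(u))>1$.

For (c), suppose that $s=\lambda$. By the choice of $z$, all neighbors of a vertex with entry $1$ have entry $1$. So $G$ is regular, of degree at least $n/2$. If some vertex lies in no triangle, this forces $G=T_{n,2}$. Otherwise $\tau(G)\ge n$. Both are impossible.
\end{proof}

Write $s=\lceil n/2\rceil+j$ with $j\ge0$, so that $c+1=h-j$. We shall reach a contradiction by proving
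\begin{equation}\label{eq-goal}
\tau(G)>2c+2j=2h-2.
\end{equation}
Define
\[ \delta=\lambda^2-s(c+1)\ge\lambda^2-\lfloor n^2/4\rfloor+j^2\ge j^2. \]
For $u\in C$, let $g_u=s-d_S(u)x_u\ge s-d_S(u)$. Let $e$ be the number of edges of $G[S]$, and $s_1$ its number of non-isolated vertices. Summing the eigenvalue equations over $S$ gives
\begin{equation}\label{eq-walk}
\delta+\sum_{u\in C}g_u=\sum_{vv'\in E(G[S])}(x_v+x_{v'})\le2e.
\end{equation}
If $e=0$, then $j=0$ and every $u\in C$ has $x_u=1$ and $S\subseteq N(u)$, whence $G=T_{n,2}$. So $e\ge1$.

For $u\in C$, let $\omega_u$ be the number of triangular edges from $u$ to $S$, plus half the number of those from $u$ to $C$. Then
\begin{equation}\label{eq-tau}
\tau(G)=s_1+e+\sum_{u\in C}\omega_u.
\end{equation}
Let $C_0$ consist of the vertices of $C$ lying in no triangle, and put $C_1=C\setminus C_0$.

\begin{lemma}\label{lem-charge}
Every $u\in C_1$ satisfies $\omega_u+g_u/2\ge2$.
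\end{lemma}

\begin{proof}
If $N_S(u)$ spans an edge, then $\omega_u\ge2$. Otherwise $d_S(u)\le s-1$, and $u$ has a neighbor $u'\in C$. Since $\omega_u\ge1$, we are done if $d_S(u)\le s-2$. If $d_S(u)=s-1$, then $u$ and $u'$ have a common neighbor in $S$ by Lemma \ref{lem-local}(b). So $\omega_u\ge3/2$ and $g_u\ge1$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm-all}}]
Let $\ell$ be the minimum of $s-d_S(u)$ over $u\in C_0$, with $\ell=\infty$ if $C_0=\varnothing$. When $\ell$ is finite, fix a vertex $u\in C_0$ attaining it. Then $S\setminus N(u)$ is a vertex cover of $G[S]$ of size $\ell$, so $\ell\ge1$. Every $y\in C_0$ has $g_y\ge\ell$.

\medskip
{\bf Case 1.} $\ell\ge4$. By \eqref{eq-walk}, \eqref{eq-tau} and Lemma \ref{lem-charge}, $\tau(G)\ge s_1+j^2/2+2c$. This proves \eqref{eq-goal} if $s_1\ge3$. If $s_1=2$, then $j^2\le2e=2$, so $j\le1$ and \eqref{eq-goal} holds again.

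\medskip
{\bf Case 2.} $\ell=3$. Here $2e\ge3$, so $s_1\ge3$, and the vertex cover gives $e\le3s_1-6$. Thus
\[ \tau(G)\ge2+\tfrac23\delta+\sum_{y\in C}\bigl(\tfrac23g_y+\omega_y\bigr)\ge2+\tfrac23j^2+2c>2c+2j. \]

{\bf Case 3.} $\ell=2$. Now $e\le2s_1-3$, and so
\begin{equation}\label{eq-two}
\tau(G)\ge\tfrac32+\tfrac34j^2+\sum_{y\in C}\bigl(\tfrac34g_y+\omega_y\bigr).
\end{equation}

{\bf Subcase 3.1.} The vertex $u$ has no neighbor in $C$. By Lemma \ref{lem-local}(a), all vertices of $C_0$ have the same neighborhood, and $\lambda(1-x_u)=x(S\setminus N(u))\ge2x_u$. Hence
\[ g_u=2+(s-2)(1-x_u)\ge2+\frac{2(s-2)}{s+2}\ge\frac83. \]
Every summand in \eqref{eq-two} is therefore at least $2$. Since $\frac32+\frac34j^2>2j$, we get \eqref{eq-goal}.

\smallskip
{\bf Subcase 3.2.} The vertex $u$ has a neighbor $u'\in C$. Then $d_S(u')\le2$, so $g_{u'}\ge s-2x_{u'}$. Every other summand in \eqref{eq-two} is at least $3/2$. Using $c\le s-1-2j$ and $s\ge5$, we obtain
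\[ \tau(G)-2c-2j\ge\tfrac34j^2-2j-\tfrac c2+\tfrac34s-\tfrac32x_{u'}\ge\tfrac14(3j-1)(j-1)+\tfrac32(1-x_{u'}). \]
This is positive for $j\ne1$. For $j=1$ it is positive as well, because $\lambda x_{u'}\le d(u')\le c+1=h-1<\lambda$.

\medskip
{\bf Case 4.} $\ell=1$. Let $S\setminus N(u)=\{v\}$. The edges of $G[S]$ form a star centered at $v$, so $s_1=e+1$. By Lemma \ref{lem-local}(b), $u$ has no neighbor in $C$. By Lemma \ref{lem-local}(a), every $y\in C_0$ has neighborhood $S\setminus\{v\}$. Thus $x_y=1-x_v/\lambda$ and $g_y=1+(s-1)x_v/\lambda$.

Put $c_0=|C_0|$. The middle term of \eqref{eq-walk} is at most $e(1+x_v)$, so
\begin{equation}\label{eq-one}
(e-c_0)(1+x_v)\ge\delta'+\sum_{y\in C_1}g_y,\qquad\text{where }\ \delta'=\delta-\frac{c_0x_v}{\lambda}(\lambda-s+1).
\end{equation}
Since $c_0x_v<\lambda<s$, we have $\delta'\ge\delta-\max\{0,\lambda-s+1\}>-1$. If $j\ge1$, then even $\delta'\ge j^2$. Indeed, in this case $s-1\ge n/2$, so $\lambda>s-1$ implies
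\[ \lambda-s+1\le\lambda^2-(s-1)^2\le\lambda^2-\lfloor n^2/4\rfloor\le\delta-j^2. \]

From $\delta'>-1$ and \eqref{eq-one} we get $e\ge c_0$. Hence the left side of \eqref{eq-one} is at most $2(e-c_0)$. By \eqref{eq-tau} and Lemma \ref{lem-charge},
\[ \tau(G)=2e+1+\sum_{y\in C_1}\omega_y\ge2c+1+\delta'+\frac12\sum_{y\in C_1}g_y. \]
This proves \eqref{eq-goal} for $j\ne1$. For $j=1$ it gives $\tau(G)\ge2c+2$. Equality would require $g_y=0$ and $\omega_y=2$ for all $y\in C_1$. But then $\tau(G)=2e+1+2|C_1|$ is odd, so the inequality is strict. This completes the proof.
\end{proof}

\section{Concluding remarks}

We have determined the minimum number of triangular edges exactly at the threshold $\lambda(T_{n,2})$ for every $n$, and asymptotically at every larger value of the spectral radius. We have not determined the exact minimum above the threshold. In particular, the companion result \cite[Theorem 2.2]{LFP}, which compares $G$ with $T_{n,2}$ plus an edge, is not extended here to $n<5432$.

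\subsection{An exact result for non-triangular edges}

The graph $J_n$ violates Conjecture \ref{conj-LFP} by a single edge, while Theorem \ref{thm-NT}(b) allows an error of $3n$. We know of no other counterexample, but we could not prove that there is none.

\begin{conjecture}
The conclusion of Conjecture \ref{conj-LFP} holds for every graph other than $J_5,J_7,J_9,\ldots$.
\end{conjecture}

\subsection{Edges in larger cliques}

Li, Feng and Peng \cite[Problem 7.4]{LFP} also asked how many edges must lie in copies of $K_{r+1}$ above the spectral Tur\'an threshold. Our proof of Lemma \ref{lem-star} relies on the ends of a red edge having no common neighbor, so a new argument is needed for $r\ge3$.

\begin{problem}
For $r\ge3$ and $\lambda>(1-1/r)n$, determine asymptotically the minimum number of edges lying in a copy of $K_{r+1}$ among $n$-vertex graphs with spectral radius at least $\lambda$.
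\end{problem}

\end{document}
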